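\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Magneto-Optical Kerr Effect of an Iron Monolayer
on a Semi-Infinite Paramagnetic Substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The polar Kerr effect of a magnetic monolayer on the (001) surface of a
semi-infinite paramagnetic metal is derived from the Kubo formula, with
intraband transitions and to all orders in hybridization and spin-orbit
coupling. For a weak relaxation rate $\gamma$ the low-frequency Kerr angle
is shown to be $\theta_0\,\omega/(\omega+i\gamma)$, where $\theta_0$ is
given exactly by the reflection probabilities of the substrate electrons.
This plateau vanishes without hybridization, whatever the lattice parameter
of the film, and it is absent from any slab of fixed thickness. Its sharp
upper bound is obtained from the Fermi surface of the substrate. A plateau
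is possible if and only if three Fermi sheets with noncollinear in-plane
velocities overlap in projection. The results hold for general
tight-binding Hamiltonians and are entirely analytical.
\end{abstract}

\maketitle

Much of what is known about the magnetism of ultrathin films comes from the
magneto-optical Kerr effect (MOKE), the change in the polarization of light
reflected by a magnetized sample. When the film is one atom thick, the
signal depends strongly on what lies beneath it. Delin {\em et al.}\
computed the response of the MOKE of bulk 3$d$ metals to
strain.\cite{delin} Debernardi {\em et al.}\ then treated an Fe monolayer
on Cu, Pd, Pt, Au, and Ag, using five substrate layers and omitting
intraband transitions.\cite{source} Their spectra suggested that strain is
not enough, and that hybridization and relaxation both matter.
Layer-resolved methods can treat semi-infinite systems,\cite{huhne,etz} but
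in practice they sum over a finite set of layers, in keeping with the short
range found for the optical conductivity of multilayers.\cite{perlov} These
numerical studies leave open which part of the Kerr angle requires
hybridization, how large that part can be, and which substrates allow it.
Here we answer the three questions exactly for the leading term at low
frequency. We also show that no fixed number of layers contains this term.

The mechanism is a skew reflection of the substrate electrons by the film,
and it has precedents in transport theory. Holstein showed that diffuse
surface scattering gives a frequency-independent infrared absorption of
order $v_F/c$.\cite{holstein} Reflection between different Fermi sheets at
a perfect surface is also long known.\cite{andreev} Closest to the present
work, Bergmann and Zhang used the Boltzmann equation to show that skew
scattering in a disordered ferromagnet gives an adjacent metal a Hall
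conductance quadratic in its mean free path.\cite{bergmann} Other
semiclassical theories combine a rough magnetic interface with the spin
Hall effect,\cite{vignale} or express interface currents through scattering
amplitudes weighted by velocities.\cite{amin} Our interface has no
disorder. To our knowledge its Kerr plateau, the range of that plateau, and
the three-sheet criterion have not been obtained before.

We consider normal incidence, with the magnetization along the normal $z$,
and use Gaussian units with $\hbar=k_B=1$. Let $\theta_K$ be the rotation,
$\epsilon_K$ the ellipticity, $\varepsilon$ the dielectric function of the
substrate, and $\sigma_H=(\sigma_{xy}-\sigma_{yx})/2$ the Hall conductivity
summed over all layers. To leading order in $1/c$ the field is uniform over
the region that contributes to $\sigma_H$. An incident field ${\cal E}$
along $x$ has a surface value $2{\cal E}/(1+\sqrt\varepsilon)$ and drives a
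sheet current $j_y=-2\sigma_H{\cal E}/(1+\sqrt\varepsilon)$, which radiates
the field $-4\pi j_y/[c(1+\sqrt\varepsilon)]$. Division by the Fresnel
field ${\cal E}(1-\sqrt\varepsilon)/(1+\sqrt\varepsilon)$ gives the usual
formula for ultrathin films,\cite{qiu}
\begin{equation}
\theta_K+i\epsilon_K=\frac{8\pi}{c}\,\frac{\sigma_H}{1-\varepsilon}.
\label{kerr}
\end{equation}

The electrons are described by a one-particle Hamiltonian with finitely
many orbitals per site and hopping of finite range. The bulk substrate,
$H^0({\bf k})$ at in-plane wave vector ${\bf k}$, is a metal invariant
under time reversal, a fourfold rotation about $z$, and the vertical and
horizontal mirrors. This is the case for fcc (001). The film and the
substrate layers that it perturbs are finite in number. They may have any
exchange field, spin-orbit coupling, and hopping compatible with the
magnetic group $4m'm'$ of a perpendicularly magnetized square surface.
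Every orbital has the same relaxation rate $\gamma$, through a self-energy
$\mp i\gamma/2$. The Fermi function $f$ has chemical potential $\mu$ and
temperature $T>0$.

As in Green function methods for surfaces,\cite{skriver} we place the
covered half crystal opposite its mirror image, across a vacuum that no
hopping crosses. Unused orbitals in the vacuum are decoupled and given a
constant energy. Then $H=H^0+U$, where $U({\bf k})$ acts on a finite number
$M$ of orbitals. Strain, hybridization, and relaxation of the film all
enter through $U$. For $a,b=x,y$ let $V_a=\partial H/\partial k_a$,
$U_a=\partial U/\partial k_a$, and $G_i=G(z_i)=(z_i-H)^{-1}$, with a
superscript $0$ for the bulk. We define
\begin{equation}
C_{ab}={\rm Tr}\,(V_aG_1V_bG_2-V^0_aG^0_1V^0_bG^0_2),
\label{corr}
\end{equation}
and $F(z_1,z_2)=C_{xy}-C_{yx}$. The subtracted term has no Hall response in
any layer, because the vertical mirror cancels it in the ${\bf k}$
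integral. With $E_\pm=E\pm i\gamma/2$ the Kubo formula reads
\begin{align}
\sigma_H={}&\frac{e^2}{8\pi\omega}\int\!\frac{d^2k}{(2\pi)^2}\int\! dE
\nonumber\\
&\times\Big\{[f(E)-f(E+\omega)]\,F(E_++\omega,E_-)\nonumber\\
&\qquad-f(E)\,F(E_++\omega,E_+)\nonumber\\
&\qquad+f(E+\omega)\,F(E_-+\omega,E_-)\Big\}.
\label{kubo}
\end{align}
The usual prefactor $e^2/2\pi\omega$ has been halved once for the
antisymmetrization and once for the two surfaces. The diamagnetic term is
symmetric and drops out.

The sum over layers can be done exactly. Denote by $[O]$ the $M\times M$
block of an operator $O$, and set
\begin{gather*}
g_i=[G^0_i],\qquad m_a^{ij}=[G^0_iV^0_aG^0_j],\\
n_{ab}^{ij}=[G^0_iV^0_aG^0_jV^0_bG^0_i],\\
A_i=(1-g_iU)^{-1},\quad B_i=(1-Ug_i)^{-1},\quad {\cal T}_i=UA_i .
\end{gather*}
The Dyson equation gives $G_i=G_i^0+G_i^0{\cal T}_iG_i^0$. The $M$ rows of
$G_i$ in the block are those of $G^0_i$ multiplied on the left by $A_i$,
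and its $M$ columns are those of $G^0_i$ multiplied on the right by $B_i$.
Inserting $V_a=V^0_a+U_a$ in Eq.~(\ref{corr}) we find
\begin{align}
C_{ab}={\rm tr}\,\big(&{\cal T}_1m_b^{12}{\cal T}_2m_a^{21}
+{\cal T}_1n_{ba}^{12}+{\cal T}_2n_{ab}^{21}\nonumber\\
&+U_aA_1m_b^{12}B_2+U_bA_2m_a^{21}B_1\nonumber\\
&+U_aA_1g_1U_bA_2g_2\big).
\label{exact}
\end{align}
This holds at every frequency and involves no slab thickness. The matrices
$g$, $m$, and $n$ are integrals of bulk quantities over the normal wave
number, and do not depend on the film.

To state the main results, fix ${\bf k}$ and $E$. The horizontal mirror
pairs each incoming Bloch state of the substrate with an outgoing one. The
two have the same in-plane velocity ${\bf v}_\alpha$ and the same normal
speed $u_\alpha$. Here $\alpha=1,\dots,N$ includes spin, and a degenerate
spin doublet will be called a sheet. Let $r_{\alpha\beta}$ be the unitary
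matrix of amplitudes for reflection from $\beta$ into $\alpha$ at the
covered surface. We define
\begin{gather}
J=\sum_{\alpha\beta}|r_{\alpha\beta}|^2\,
{\bf v}_\beta\times{\bf v}_\alpha ,\label{defJ}\\
J_{\max}=\max_{p}\sum_\beta{\bf v}_\beta\times{\bf v}_{p(\beta)},
\end{gather}
where $\times$ is the $z$ component of the vector product and $p$ runs over
the permutations of the $N$ states. Angular brackets denote
$\int d^2k\,(2\pi)^{-2}\int dE\,(-f')$.

(i) As $\gamma\to0$ with $\omega/\gamma>0$ and $T$ fixed,
\begin{equation}
(\omega+i\gamma)^2\,\sigma_H\to\frac{e^2}{4\pi}\langle J\rangle ,
\label{pole}
\end{equation}
and the Kerr angle (\ref{kerr}) tends to
\begin{equation}
\frac{\theta_0\,\omega}{\omega+i\gamma},\qquad
\theta_0=\frac1c\,\frac{\langle J\rangle}
{\big\langle\sum_\alpha|{\bf v}_\alpha|^2/u_\alpha\big\rangle}.
\label{main}
\end{equation}
Thus the rotation has a plateau $\theta_0$ for $\omega\gg\gamma$, and the
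ellipticity has an extremum $-\theta_0/2$ at $\omega=\gamma$.

(ii) An isolated film, a slab, or a truncated layer sum with ${\cal N}$
orbitals per cell gives only $\sigma_H=O({\cal N}/\gamma)$. To reproduce a
nonzero $\theta_0$, the number of layers must grow at least as $1/\gamma$.

(iii) Every film obeys $|\theta_0|\le\theta_{\max}$, where $\theta_{\max}$
is $\theta_0$ with $J$ replaced by $J_{\max}$. One has $\theta_{\max}>0$ if
and only if, on a set of $({\bf k},E)$ of positive measure, there are three
sheets whose velocities are not on a straight line. The bound is sharp: for
almost every $\mu$ at which $J_{\max}$ has a nonzero ${\bf k}$ integral,
each ratio $\theta_0/\theta_{\max}$ in $(-1,1)$ is realized at low
temperature by an interface of the class above.

We prove (i) first, beginning with a bound that is uniform in ${\bf k}$ and
$E$. Let $v$ bound the norms of $V_a$ and $V_a^0$, and let $D(z)$ be the
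distance from $z$ to a real interval that contains all the spectra. Both
$V_a-V_a^0$ and $G-G^0$ have rank at most $M$. Replacing one factor at a
time shows that the operator in Eq.~(\ref{corr}) has rank at most $4M$. Its
norm is at most $2v^2/D(z_1)D(z_2)$, so that
\begin{equation}
|F(z_1,z_2)|\le\frac{16Mv^2}{D(z_1)D(z_2)} .
\label{rank}
\end{equation}
Moreover $F(z,z)=0$, since it is the trace of commutators in which one
factor has finite rank. The Cauchy estimate then gives
$F(z+\omega,z)=O(\omega/D(z)^3)$ for $\omega<D(z)/4$. In the second and
third terms of Eq.~(\ref{kubo}) we shift $E$ by $+i\pi T/2$ and $-i\pi T/2$
respectively. No singularity is crossed, and $|f|\le1$ on the new contours.
These two terms therefore contribute $O(1)$ to $\sigma_H$.

In the first term put $z_1=E_++\omega$, $z_2=E_-$, and
$\delta=z_1-z_2=\omega+i\gamma$. By Eq.~(\ref{rank}),
$|\delta^2F|\le64Mv^2(1+\omega^2/\gamma^2)$. The weight
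$[f(E)-f(E+\omega)]/\omega$ tends to $-f'$ and is at most
$-f'e^{\omega/T}$. By dominated convergence, it is enough to find the limit
of $\delta^2F$ for almost every $({\bf k},E)$.

Let $h({\bf k},q)$ be the bulk Bloch matrix, with $q$ the phase per layer.
Outside the zero set of a nonzero analytic function, its distinct
eigenvalues $E_\nu$ and their projectors $P_\nu$ are analytic, and
\begin{equation}
P_\nu\,\frac{\partial h}{\partial k_a}\,P_\nu=
\frac{\partial E_\nu}{\partial k_a}\,P_\nu .
\label{hf}
\end{equation}
For almost every ${\bf k}$, only finitely many $q$ belong to that zero set.
For all but finitely many $E$, the roots $q_j$ of $E_\nu=E$ then avoid it
and are simple. At such an $E$ we may deform the $q$ contour and continue
$g(z)$ across the real axis from either side. Since $\det(1-gU)\ne0$ for
nonreal $z$, the real zeros of the continued determinant are isolated, and
we exclude them too. At the remaining points, which we call regular, $A_i$
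and $B_i$ stay bounded. Also ${\cal T}_1\to{\cal T}\equiv{\cal T}(E+i0)$
and ${\cal T}_2\to{\cal T}^\dagger$.

Near a root $q_j$ each bulk resolvent is $P_\nu/(z_i-E_\nu)$ plus a bounded
term. A $q$ integral with one singular factor is $O(|\ln\gamma|)$, and one
with two is $O(1/\gamma)$. Three singular factors occur only in $n_{ab}$.
By Eq.~(\ref{hf}) that part of $n_{ab}$ is symmetric in $a$ and $b$, so it
cancels exactly in $F$. Hence only the first term of Eq.~(\ref{exact})
survives multiplication by $\delta^2$. In that term we use
\[
\frac{\delta}{(z_1-E_\nu)(z_2-E_\nu)}
=\frac1{z_2-E_\nu}-\frac1{z_1-E_\nu},
\]
which tends to $2\pi i$ times the Dirac function at $E_\nu=E$. Together
with Eq.~(\ref{hf}) this gives
\begin{equation}
\lim\delta\,m_a^{12}=\lim\delta\,m_a^{21}
=i\sum_jv_{ja}\,\psi_j\psi_j^\dagger .
\end{equation}
The sum is over the $2N$ propagating Bloch states. The vector $\psi_j$ is
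such a state, divided by $|\partial E_\nu/\partial q|^{1/2}$ so as to carry
unit flux, and restricted to the $M$ orbitals. It follows that
\begin{equation}
\delta^2F\to\sum_{jl}|\psi_j^\dagger{\cal T}\psi_l|^2\,
{\bf v}_l\times{\bf v}_j .
\label{limF}
\end{equation}

The Lippmann-Schwinger equation identifies
$\delta_{jl}-i\psi_j^\dagger{\cal T}\psi_l$ as the scattering matrix. The
terms $j=l$ do not contribute to Eq.~(\ref{limF}). For $j\ne l$ the squared
amplitude is a transmission probability, which is zero across the vacuum,
or else a reflection probability at one of the two surfaces. The surfaces
contribute equally, so $\delta^2F\to2J$. Equation~(\ref{pole}) now follows
from Eq.~(\ref{kubo}). In the same limit the bulk has the standard Drude
behavior $\omega\delta\,(1-\varepsilon)\to\omega_p^2$, with
\[
\omega_p^2=4\pi e^2\!\sum_{\rm bands}\!\int\!\frac{d^3k}{(2\pi)^3}
(-f')v_x^2
=2e^2\Big\langle\sum_\alpha\frac{|{\bf v}_\alpha|^2}{u_\alpha}\Big\rangle .
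\]
The last step uses $dk_z=dE/u_\alpha$, the two directions of propagation,
and the fourfold symmetry. Substitution in Eq.~(\ref{kerr}) gives
Eq.~(\ref{main}) and completes the proof of (i).

For (ii), let $Q$ project on the ${\cal N}$ orbitals that are kept. The
correlator is now ${\rm Tr}\,(QV_aQG_1QV_bQG_2)$, where $G$ belongs to the
finite system or to the semi-infinite one. Its modulus is at most
$v^2\|QG_1\|_2\|QG_2\|_2$ in the Hilbert-Schmidt norm, and the spectral
theorem gives
\[
\int dE\,\|QG(E_\pm)\|_2^2=\frac{2\pi{\cal N}}{\gamma}.
\]
The weight of the first term in Eq.~(\ref{kubo}) is at most $1/4T$. By the
Cauchy-Schwarz inequality that term is $O({\cal N}/\gamma)$. The other two
are $O({\cal N})$ by the same shift of contour as before. The constants
depend only on $v$, $T$, and the width of the spectrum. Comparison with
Eq.~(\ref{pole}) proves (ii).

The conclusion of Ref.~\onlinecite{source} thus takes a quantitative form.
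Whenever $\theta_0\ne0$, the Kerr angle of the hybridized film exceeds that
of an isolated film, laid on the same optical medium, by a factor that
diverges at least as $1/\gamma$. This is true uniformly over any compact
range of lattice parameters. Since $\sigma_H$ is analytic in $\omega>0$ at
fixed $\gamma$, for small $\gamma$ the two spectra can coincide only at
isolated frequencies, in the visible as elsewhere.

We turn to (iii). Because $r$ is unitary, the matrix
$|r_{\alpha\beta}|^2$ is doubly stochastic. By Birkhoff's theorem it is a
convex combination of permutation matrices.\cite{birkhoff} Hence
$J\le J_{\max}$, and inverting the permutations gives $J\ge-J_{\max}$. Each
cycle of a permutation contributes twice the signed area of the polygon
that it traces through the points ${\bf v}_\alpha$. All these areas vanish
if the points are collinear. Otherwise some cycle of length three has
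positive area. This proves the bound and the criterion. The need for three
sheets parallels the known fact that a two-terminal conductance is
symmetric even in a magnetic field.\cite{buttiker}

To see that the bound is sharp, cut the bulk crystal along a plane. Let
$r_0$ be the reflection matrix of the bare half crystal at $E=\mu$, and
$\hat g$ its retarded Green function on the layers that have lost bonds.
For almost every $\mu$, almost every ${\bf k}$ is regular. Let the $N$
columns of $Y$ be the scattering states of unit flux on those layers, so
that $i(\hat g-\hat g^\dagger)=YY^\dagger$. The matrix $Y$ has rank $N$.
Indeed, a scattering state that vanishes on those layers, continued by
zero, is a bounded solution of the bulk equation. It is then a sum of Bloch
waves that vanishes on a half line, and so it is zero. Now add a Hermitian
term $W$ on these layers, and write $\hat g_h=(\hat g+\hat g^\dagger)/2$.
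The Dyson equation gives
\begin{gather}
r=r_0\,(1-iK)(1+iK)^{-1},\\
K=\tfrac12Y^\dagger XY,\qquad X=(1-W\hat g_h)^{-1}W.\nonumber
\end{gather}
Since $W=X(1+\hat g_hX)^{-1}$, the matrix $X$ can be chosen freely in a
dense set of Hermitian matrices. The same is then true of $K$, and $r$ can
be brought arbitrarily close to the optimal permutation matrix.

Make this choice on an irreducible wedge of the Brillouin zone, taking
$W({\bf k})$ as the first adequate member of a countable dense set. Keep
finitely many of these values, and put $W=0$ on the remaining set, whose
measure can be made arbitrarily small. Extend $W$ by the group $4m'm'$.
This leaves $J$ invariant, because a mirror and time reversal each change
its sign. The Fej\'er means of $W$ have the same symmetry and finite range,
and a subsequence of them converges to $W$ almost everywhere. Now $J$ is
bounded, and at regular points it is continuous in $E$ and $W$. By
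dominated convergence, a high Fej\'er mean and a low temperature give
$\langle J\rangle/\langle J_{\max}\rangle$ as close to 1 as we wish. For
the same reason $\theta_0$ varies continuously when $W$ is scaled down to
zero. At $W=0$ it vanishes, since time reversal gives
$J(-{\bf k})=-J({\bf k})$. Time reversal of $W$ supplies the negative
values, and (iii) is proved.

\begin{table}
\caption{\label{tab}Largest number $s$ of overlapping Fermi sheets and
largest plateau $\theta_{\max}$, in mrad at $T=0$, for a full and a half
monolayer on the noble metals. The Fermi surface is the free-electron
sphere, and the lattice constants are those of Ref.~\onlinecite{source}.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $a_{bulk}$ & \multicolumn{2}{c}{$p(1\times1)$}
 & \multicolumn{2}{c}{$c(2\times2)$}\\
System & (\AA) & $s$ & $\theta_{\max}$ & $s$ & $\theta_{\max}$\\ \hline
Fe/Cu(001) & 3.61 & 2 & 0 & 4 & 0.45\\
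Fe/Au(001) & 4.08 & 2 & 0 & 4 & 0.40\\
Fe/Ag(001) & 4.09 & 2 & 0 & 4 & 0.40\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now apply the criterion to the five substrates, starting with Cu, Ag,
and Au in the free-electron approximation (Tab.~\ref{tab}). In units of
$2\pi/a_{bulk}$ the Fermi sphere has radius $\rho=(3/2\pi)^{1/3}=0.782$.
Its projections are discs centered on the surface reciprocal lattice. For
the pseudomorphic monolayer this is a square lattice of spacing $\sqrt2$,
on which three discs overlap only if $\rho>1$. The plateau is therefore
forbidden, however strong the hybridization and the spin-orbit coupling
are.

A $c(2\times2)$ overlayer reduces the spacing to 1 and lifts the
prohibition. The four discs at the corners of a unit square now overlap,
and the velocities of their sheets differ by the sides of that square. With
spin included, $J_{\max}=2$ on the area $S_3$ covered by three discs, and
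$J_{\max}=4$ on the area $S_4$ covered by four. Two diagonally opposite
discs meet in a lens of area
\[
L=2\rho^2\arccos\frac1{\sqrt2\,\rho}-\sqrt{2\rho^2-1}=0.0668 .
\]
The sum of the squared distances from a point to two opposite corners is
the same for both diagonals. Every point of a lens thus lies in a third
disc, and $S_3+2S_4=2L$. The ${\bf k}$ integral of $J_{\max}$ is then $4L$,
while that of $\sum_\alpha|{\bf v}_\alpha|^2/u_\alpha$ is $8\pi\rho^3/3=4$.
Restoring units,
\begin{equation}
\theta_{\max}=L\,\lambda_C/a_{bulk},
\end{equation}
with $\lambda_C=0.02426$~\AA\ the Compton wavelength. The necks of the real
Fermi surfaces project onto the lenses, so these numbers give only the
scale of the bound. The necks join spheres that already overlap in
projection, and we do not expect them to add a third sheet for
$p(1\times1)$. Pd and Pt are different. There an electron sheet, an open
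hole sheet, and a hole pocket all cross the line
$\Gamma X$,\cite{andersen} so the counting of sheets no longer excludes a
plateau for the pseudomorphic monolayer.

The interfaces used to prove sharpness are very general. We therefore show
that ordinary exchange and spin-orbit coupling suffice, in a model that
also displays the role of relaxation. The substrate has orbitals
$1,2,3=z^2,zx,yz$ on a simple tetragonal lattice, with $t>0$ and bands
\begin{align*}
E_1&=-2t(\cos k_x+\cos k_y+\cos q),\\
E_2&=-2t(\cos k_x+\cos q),\\
E_3&=-2t(\cos k_y+\cos q).
\end{align*}
The monolayer sits on top sites, and each of its three orbitals couples to
the same orbital below with a hopping $\tau$. For spin $\varsigma=\pm1$ its
Hamiltonian $w$ has diagonal elements $-\Delta(1+\varsigma)/2$ and
\[
w_{12}=i\lambda s_x,\quad w_{13}=i\lambda s_y,\quad
w_{23}=-i\varsigma\xi/2,
\]
where $s_a=\sin k_a$. Here $\Delta$ is the exchange splitting, $\xi$ the
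spin-conserving spin-orbit coupling, and $\lambda$ a hopping allowed by the
absence of inversion at the surface.

Only points where all three bands propagate contribute to $J$. There the
substrate adds the self-energies $\Sigma_\alpha=-\tau^2e^{iq_\alpha}/t$,
with $0<q_\alpha<\pi$ and widths $\Lambda_\alpha=2\tau^2\sin q_\alpha/t$.
Let ${\cal M}=E-w-\Sigma$ and ${\cal D}_\varsigma=\det{\cal M}$. For
$\alpha\ne\beta$ the Fisher-Lee relation\cite{fisher} is
$|r_{\alpha\beta}|^2=\Lambda_\alpha\Lambda_\beta
|({\cal M}^{-1})_{\alpha\beta}|^2$. Using
$({\cal M}^{-1})_{12}=(w_{12}{\cal M}_{33}+w_{13}w_{32})/
{\cal D}_\varsigma$, the same expression with 1 and 2 exchanged, and
${\rm Im}\,{\cal M}_{33}=\Lambda_3/2$, we get
\[
|r_{21}|^2-|r_{12}|^2=
\frac{2\Lambda_1\Lambda_2\Lambda_3\,{\rm Im}(w_{12}w_{23}w_{31})}
{|{\cal D}_\varsigma|^2}.
\]
The right side is unchanged by cyclic permutation, and the imaginary part
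equals $-\varsigma\xi\lambda^2s_xs_y/2$. The velocities satisfy
${\bf v}_1\times{\bf v}_2+{\bf v}_2\times{\bf v}_3+{\bf v}_3\times{\bf v}_1
=-4t^2s_xs_y$. Summing over spin,
\begin{equation}
J=4\xi\lambda^2t^2s_x^2s_y^2\Lambda_1\Lambda_2\Lambda_3
\left(\frac1{|{\cal D}_+|^2}-\frac1{|{\cal D}_-|^2}\right).
\label{model}
\end{equation}
In this region $|E|\le4t$. For $\varsigma=-1$ the norm of ${\cal M}$ is
thus at most $\kappa=4t+\tau^2/t+\sqrt2|\lambda|+|\xi|/2$. If
$\Delta>2\kappa$, then
$|{\cal D}_+|\ge(\Delta-\kappa)^3>\kappa^3\ge|{\cal D}_-|$. In that case
$J$ has one sign throughout, and $\theta_0\ne0$ whenever
$\xi\lambda\tau\ne0$. On the other hand Eq.~(\ref{model}) tends to zero
almost everywhere both for $\tau\to0$ and for $\tau\to\infty$, and so does
$\theta_0$ by dominated convergence. The plateau is therefore largest at an
intermediate hopping, that is, at an intermediate distance between the film
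and the substrate.

Some limits of these results should be stated. They assume a single
relaxation rate and no vertex corrections. Equation~(\ref{main}) is a limit
theorem, with $1/c\to0$ taken first. On dimensional grounds we expect it to
apply when $|\omega+i\gamma|$ is above $v_F\omega_p/c$, a few tens of meV,
and below the scale on which the bands and reflection probabilities vary.
We have not proved a rate of convergence. The visible spectra of
Ref.~\onlinecite{source} can be obtained for a semi-infinite substrate from
Eq.~(\ref{exact}), and the actual plateau on Pd or Pt from
Eq.~(\ref{main}). Both require numerical work that has not been done here.

In summary, hybridization with a paramagnetic substrate can give a magnetic
monolayer a Kerr rotation that remains finite at low frequency in the clean
limit. Neither a strained isolated film nor a slab of fixed thickness
reproduces it. The interface determines its value through the reflection
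probabilities, and the Fermi surface of the substrate alone determines its
range, which is nonzero exactly when three sheets with noncollinear
velocities overlap.

\begin{thebibliography}{99}
\bibitem{delin} A. Delin, O. Eriksson, B. Johansson, S. Auluck, and
J. M. Wills, Phys. Rev. B {\bf 60}, 14105 (1999).
\bibitem{source} A. Debernardi, I. Galanakis, M. Alouani, and
H. Dreyss\'e, {\em Magneto-Optical Kerr Effect of Iron Thin Films on
Paramagnetic Substrates}, arXiv preprint (November 2002).
\bibitem{huhne} T. Huhne and H. Ebert, Phys. Rev. B {\bf 60}, 12982 (1999);
Europhys. Lett. {\bf 59}, 612 (2002).
\bibitem{etz} C. Etz, A. Vernes, L. Szunyogh, and P. Weinberger,
Phys. Rev. B {\bf 77}, 064420 (2008).
\bibitem{perlov} A. Perlov and H. Ebert, Europhys. Lett. {\bf 52}, 108
(2000).
\bibitem{holstein} T. Holstein, Phys. Rev. {\bf 88}, 1427 (1952).
\bibitem{andreev} A. F. Andreev, Sov. Phys. Usp. {\bf 14}, 609 (1972);
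V. G. Peschanskii, V. Kardenas, M. A. Lur'e, and K. Yiasemides,
Sov. Phys. JETP {\bf 53}, 849 (1981).
\bibitem{bergmann} G. Bergmann and M. Zhang, arXiv:cond-mat/0501321.
\bibitem{vignale} S. S.-L. Zhang and G. Vignale, Phys. Rev. Lett.
{\bf 116}, 136601 (2016).
\bibitem{amin} V. P. Amin and M. D. Stiles, Phys. Rev. B {\bf 94}, 104419
(2016).
\bibitem{qiu} See Z. Q. Qiu and S. D. Bader, Rev. Sci. Instrum. {\bf 71},
1243 (2000).
\bibitem{skriver} H. L. Skriver and N. M. Rosengaard, Phys. Rev. B
{\bf 43}, 9538 (1991).
\bibitem{birkhoff} G. Birkhoff, Univ. Nac. Tucum\'an Rev. A {\bf 5}, 147
(1946).
\bibitem{buttiker} M. B\"uttiker, Phys. Rev. Lett. {\bf 57}, 1761 (1986).
\bibitem{andersen} O. K. Andersen, Phys. Rev. B {\bf 2}, 883 (1970).
\bibitem{fisher} D. S. Fisher and P. A. Lee, Phys. Rev. B {\bf 23}, 6851
(1981).
\end{thebibliography}

\end{document}
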